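\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Short proofs of two extensions of Erd\H{o}s' theorem\\ on nonhamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_{n,d}$ be the graph obtained from $K_{n-d}$ by joining $d$ new vertices to the same $d$ old ones. F\"uredi, Kostochka and Luo proved that for $n\ge 4dt+3d^2+5t$, no nonhamiltonian $n$-vertex graph of minimum degree at least $d$ has more copies of a given $t$-vertex graph than $H_{n,d}$. They also proved a stability theorem for such graphs with many cliques.

We give short proofs of both theorems at full strength, assuming only Ore's lemma on degree sums. The first proof deletes vertices of small degree one at a time, and the second contracts a clique. One further estimate shows that $n\ge(4d+1)t$ suffices in the first theorem.

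\medskip\noindent
{\bf Mathematics Subject Classification:} 05C35, 05C38.\\
{\bf Keywords:} Hamiltonian cycles, subgraph density, stability.
\end{abstract}

\section{Introduction}

We write $e(G)$ for the number of edges of a graph $G$ and $\delta(G)$ for its minimum degree. An \emph{embedding} of $F$ in $G$ is an injection $V(F)\to V(G)$ that takes edges to edges. The number of embeddings is $N(G,F)$, and the number of $k$-cliques in $G$ is $N_k(G)$. We write $G\subseteq H$ if $G$ is isomorphic to a subgraph of $H$. Throughout,
\[
(a)_k:=a(a-1)\cdots(a-k+1)\qquad\text{and}\qquad m:=\lfloor (n-1)/2\rfloor .
\]

Ore determined how many edges force a hamiltonian cycle, and Erd\H{o}s took the minimum degree into account.

\begin{thm}[Ore~\cite{Ore61}]
A nonhamiltonian $n$-vertex graph has at most $\binom{n-1}{2}+1$ edges.
\end{thm}

\begin{thm}[Erd\H{o}s~\cite{Erdos}]\label{erdos}
Let $1\le d\le m$ and $h(n,d):=\binom{n-d}{2}+d^2$. A nonhamiltonian $n$-vertex graph $G$ with $\delta(G)\ge d$ has at most $\max\{h(n,d),h(n,m)\}$ edges. For $n\ge 6d$ this maximum is $h(n,d)$.
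\end{thm}

The value $h(n,d)$ is attained by $H_{n,d}$, which consists of a clique of order $n-d$ and $d$ independent vertices joined to the same $d$ vertices of the clique. A second nonhamiltonian graph of minimum degree $d$ is $K'_{n,d}$, the union of a $K_{n-d}$ and a $K_{d+1}$ with one common vertex. These two graphs account for all nearly extremal examples.

\begin{thm}[Li and Ning~\cite{LN}; F\"uredi, Kostochka and Luo~\cite{FKL17}]\label{old}
If $G$ is as in Theorem~\ref{erdos} and $e(G)>\max\{h(n,d+1),h(n,m)\}$, then $G\subseteq H_{n,d}$ or $G\subseteq K'_{n,d}$.
\end{thm}

F\"uredi, Kostochka and Luo~\cite{FKL} extended Theorem~\ref{erdos} from edges to arbitrary subgraphs, a problem of the type studied by Alon and Shikhelman~\cite{AS}. They also carried Theorem~\ref{old} one step further. We reprove these two results, for which we know of no proofs other than the original ones.

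Among later work, Ma and Ning~\cite{MN} proved a version of Theorem~\ref{old} for graphs of given circumference. Li and Zhan~\cite{LZ} and Lin, Wang and You~\cite{LWY} maximized the numbers of paths and of cycles of each length in a nonhamiltonian graph. Liu, Ning and Wang~\cite{LNW} extended Theorem~\ref{erdos} to parameters that do not decrease under edge additions and Kelmans operations. This includes $N_k(G)$, but not $N(G,F)$ in general: a Kelmans operation turns a three-edge path into a star and so destroys its two-edge matching.

\section{Results}

Our main purpose is a short proof of the following theorem.

\begin{thm}[\cite{FKL}]\label{sub}
Let $F$ be a graph with $t\ge3$ vertices, let $d\ge1$, and let $n\ge 4dt+3d^2+5t$. Then $N(G,F)\le N(H_{n,d},F)$ for every nonhamiltonian $n$-vertex graph $G$ with $\delta(G)\ge d$.
\end{thm}

Like the proof in~\cite{FKL}, ours starts from $r$ vertices of degree at most $r$. For $r>d$, the original proof first bounds $r$ by counting edges. It then sums over the independent sets of $F$, proves that an auxiliary function is convex, and estimates that function at two endpoints. We replace all of this by deleting at most $4d$ vertices and counting the embeddings lost at each step. The same count compares $K'_{n,d}$ with $H_{n,d}$, which settles $r=d$.

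Stars show that the conclusion can fail for $n$ as large as $d(t-1)$, and it was suggested that a bound of order $dt$ might always suffice \cite[Remark~13 and Section~7]{FKL}. With one more estimate we confirm this.

\begin{thm}\label{linear}
Theorem~\ref{sub} holds for all $n\ge(4d+1)t$.
\end{thm}

For cliques no lower bound on $n$ is needed. Put $h_k(n,x):=\binom{n-x}{k}+x\binom{x}{k-1}$.

\begin{thm}[\cite{FKL}]\label{cliques}
Let $1\le d\le m$ and $k\ge2$. Then $N_k(G)\le\max\{h_k(n,d),h_k(n,m)\}$ for every nonhamiltonian $n$-vertex graph $G$ with $\delta(G)\ge d$.
\end{thm}

The stability theorem involves three more graphs.
\begin{itemize}
\item $H'_{n,d}$ consists of a $K_{n-d-1}$ and $d+1$ further vertices that span exactly one edge and are joined to the same $d$ vertices of the clique.
\item $G'_{n,2}$ consists of a $K_{n-3}$ and three further vertices with neighborhoods $\{z,y_0\}$, $\{z,y_1\}$, $\{z,y_2\}$, where $z,y_0,y_1,y_2$ are distinct vertices of the clique.
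\item $F_{n,3}$ consists of a $K_{n-4}$ and four further vertices that induce two disjoint edges and are joined to the same two vertices of the clique.
\end{itemize}

\begin{thm}[\cite{FKL}]\label{stab}
Let $1\le d\le m$, and let $G$ be a nonhamiltonian $n$-vertex graph with $\delta(G)\ge d$. Suppose that for some $k\ge2$,
\[
N_k(G)>\max\{h_k(n,d+2),\,h_k(n,m)\}.
\]
Then $G$ is a subgraph of one of $H_{n,d}$, $H_{n,d+1}$, $K'_{n,d}$, $K'_{n,d+1}$, $H'_{n,d}$, or $d=2$ and $G\subseteq G'_{n,2}$, or $d=3$ and $G\subseteq F_{n,3}$.
\end{thm}

The original proof of Theorem~\ref{stab} runs through seven lemmas and several levels of cases. Here one contraction reduces it to listing the graphs that have no linear forest with three edges.

Section~\ref{sec:sat} treats saturated graphs, and Section~\ref{sec:count} completes the proof of Theorem~\ref{sub}. Theorems~\ref{cliques}, \ref{stab} and~\ref{linear} are proved in Sections~\ref{sec:cliques}, \ref{sec:stab} and~\ref{sec:linear}, respectively. No result of~\cite{FKL} is assumed. Numbered references to that paper follow its arXiv version.

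\section{The structure of saturated graphs}\label{sec:sat}

We rely on one classical fact.

\begin{lem}[Ore~\cite{Ore60}; see also~\cite{BC}]\label{ore}
Let $u,v$ be nonadjacent vertices of a graph $G$ with $\deg(u)+\deg(v)\ge|V(G)|$. If $G+uv$ is hamiltonian, then so is $G$.
\end{lem}

A nonhamiltonian graph is \emph{saturated} if adding any edge makes it hamiltonian. Adding edges decreases neither degrees nor subgraph counts, so it suffices to prove Theorems~\ref{sub}--\ref{stab} for saturated graphs. In this section $G$ is saturated, has $n\ge3$ vertices, and $\delta:=\delta(G)$. By Lemma~\ref{ore},
\begin{equation}\label{sum}
\deg(u)+\deg(v)\le n-1\qquad\text{for every non-edge } uv .
\end{equation}

The next lemma is a form of P\'osa's theorem~\cite{Posa} close to \cite[Lemma~9]{FKL}. The choice of the non-edge in its proof is Chv\'atal's~\cite{Chv}.

\begin{lem}\label{low}
For some $r\ge1$ with $\delta\le r\le m$, there is a set $D$ of $r$ vertices of degree at most $r$ such that $r=m$ or $G-D$ is complete.
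\end{lem}

\begin{proof}
Take the largest $r\in\{0,\dots,m\}$ such that at least $r$ vertices have degree at most $r$. We may assume $r<m$. By maximality, the set $D$ of all vertices of degree at most $r$ has size exactly $r$.

Suppose $G-D$ has a non-edge. Choose one, $xy$, with the largest degree sum, and let $q:=\deg(y)\le\deg(x)$. Then $r<q\le m$ by~\eqref{sum}. The vertex $x$ has $n-1-\deg(x)\ge q$ non-neighbors. Each has degree at most $q$, either because it lies in $D$ or by the choice of $xy$. This contradicts the maximality of $r$. So $G-D$ is complete. As $G$ is not complete, $D\neq\emptyset$, and hence $r\ge\delta$.
\end{proof}

For the rest of the section let $r<m$. Following \cite[Section~6]{FKL}, split the clique $A:=V(G)\setminus D$ into the set $S$ of vertices adjacent to all of $D$ and the remainder $B$. A vertex of $S$ is adjacent to every other vertex of $G$. Hence $|S|\le\delta\le r$ and $|B|\ge n-2r\ge3$. Each $u\in B$ has $n-r-1$ neighbors in $A$ and a non-neighbor in $D$, so \eqref{sum} gives
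\begin{equation}\label{few}
\text{every vertex of $B$ has at most $r-\delta$ neighbors in $D$.}
\end{equation}
Let $G^*$ be the graph obtained from $G$ by contracting $B$ to a single vertex $b$.

\begin{lem}\label{contract}
Suppose the edges between $D$ and $B$ form a matching, possibly empty. Then\\
{\rm(a)} $G^*$ is nonhamiltonian;\\
{\rm(b)} if $r+|S|<2\delta$, then $G\subseteq K'_{n,r}$.
\end{lem}

\begin{proof}
(a) Any two neighbors $u,v$ of $b$ in $G^*$ have distinct neighbors $u',v'\in B$ in $G$. So if a hamiltonian cycle of $G^*$ contained $ubv$, we could replace $b$ by a spanning $u',v'$-path of the clique $B$ and obtain a hamiltonian cycle of $G$.

(b) The graph $G^*$ has at most $2\delta$ vertices, and the vertices of $D$ keep their degrees in it. By (a) and Lemma~\ref{ore}, it stays nonhamiltonian when we add all missing edges inside $D$. Now $D\cup S$ is a clique, so $b$ has at most one neighbor. Thus in $G$ at most one vertex of $A$ has a neighbor in $D$, which means $G\subseteq K'_{n,r}$.
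\end{proof}

We recover \cite[Lemma~7]{FKL17} in the following form.

\begin{cor}\label{tight}
If $\delta=r<m$, then $G\subseteq H_{n,r}$ or $G\subseteq K'_{n,r}$.
\end{cor}

\begin{proof}
By~\eqref{few}, no edge joins $D$ to $B$. If $|S|=r$, then $G=H_{n,r}$. Otherwise Lemma~\ref{contract}(b) applies.
\end{proof}

\section{Counting embeddings and a proof of Theorem~\ref{sub}}\label{sec:count}

Deleting vertices of small degree one by one is a standard device; see Kopylov~\cite{Kop} for edges, Luo~\cite{Luo} for cliques, and Zhao and Wang~\cite{ZW} for cycles. We apply it to an arbitrary graph $F$.

In the two lemmas below, $F$ has $t\ge2$ vertices, none of them isolated, and $n\ge(4d+1)t$. The inequality $\prod(1-\varepsilon_j)\ge1-\sum\varepsilon_j$ for $\varepsilon_j\in[0,1]$ gives
\begin{equation}\label{bern}
(a-i)_k\ge\Bigl(1-\frac{ik}{4dt}\Bigr)(a)_k\qquad\text{if } a-k=n-t \text{ and } 0\le i\le 4d,
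\end{equation}
because every factor of $(a)_k$ exceeds $4dt$.

\begin{lem}\label{compare}
$N(K'_{n,d},F)\le N(H_{n,d},F)$.
\end{lem}

\begin{proof}
The two graphs coincide for $d=1$, so let $d\ge2$. Each is a $K_{n-d}$ with $d$ extra vertices, and we compare the numbers of embeddings that use an extra vertex. Let $f_x\ge1$ be the degree of $x$ in $F$, and put
\[
\sigma:=\sum_{x\in V(F)}(d)_{f_x}\,(n-1-f_x)_{t-1-f_x}.
\]
Delete the extra vertices of $K'_{n,d}$ one at a time. Their degrees at the moment of deletion are $d,d-1,\dots,1$. To count the embeddings through a vertex of degree $q\le d$, choose its preimage $x$, then the images of the neighbors of $x$, then the rest. Since $(q)_{f_x}\le\frac qd(d)_{f_x}$, there are at most $\frac qd\sigma$ of them. In total we lose at most $\frac{d+1}{2}\sigma\le\frac{3d}{4}\sigma$ embeddings.

In $H_{n,d}$, the number of embeddings that use exactly one extra vertex is
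\[
d\sum_{x\in V(F)}(d)_{f_x}\,(n-d-f_x)_{t-1-f_x},
\]
which is at least $\frac{3d}{4}\sigma$ by~\eqref{bern} with $i=d-1$.
\end{proof}

\begin{lem}\label{peel}
Let $d<r\le m$, and let $G$ be an $n$-vertex graph with $r$ vertices of degree at most $r$. If
\begin{equation}\label{cond}
r\ge4d\qquad\text{or}\qquad 3(r-d)(n-4d)\ge8rd,
\end{equation}
then $N(G,F)<(n-d)_t\le N(H_{n,d},F)$.
\end{lem}

\begin{proof}
Put $\ell:=\min\{r,4d\}$ and $w_i:=(n-2-i)_{t-2}$. Delete $\ell$ of the given vertices one at a time. When $i$ of them are gone, at most $trw_i$ of the remaining embeddings use the next one: choose its preimage $x$, then the image of one fixed neighbor of $x$, then the rest. Counting in the same way in $K_{n-d}$, we get
\[
N(G,F)\le(n-\ell)_t+t\sum_{i=0}^{\ell-1}rw_i,
\qquad
(n-d)_t=(n-\ell)_t+t\sum_{i=d}^{\ell-1}(n-1-i)w_i .
\]
Subtracting, and using $w_i\le w_0$ for $i<d$, gives
\begin{equation}\label{diff}
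\frac{(n-d)_t-N(G,F)}{t}\ \ge\ \sum_{i=d}^{\ell-1}(n-1-r-i)w_i-rdw_0 .
\end{equation}
Let $M:=n-1-r$. Then $M\ge(n-1)/2\ge\max\{r,2dt\}$. So for $i<4d$, by~\eqref{bern},
\[
(M-i)w_i\ \ge\ \Bigl(1-\frac{2i}{4dt}\Bigr)\Bigl(1-\frac{(t-2)i}{4dt}\Bigr)Mw_0\ \ge\ \Bigl(1-\frac{i}{4d}\Bigr)Mw_0 .
\]
The average of $d,\dots,\ell-1$ is less than $5d/2$. Hence the right side of~\eqref{diff} is greater than
\[
\Bigl(\frac38(\ell-d)M-rd\Bigr)w_0 .
\]
This is nonnegative. Indeed, if $r\ge4d$, then $\ell-d=3d$ and $M\ge r$. If $r<4d$, then $\ell=r$ and $M\ge n-4d$, and we use~\eqref{cond}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sub}]
If $x$ is isolated in $F$, then $N(G,F)=(n-t+1)N(G,F-x)$ for every $n$-vertex graph $G$. The theorem is trivial for edgeless $F$, so we may assume that $F$ has no isolated vertex, now allowing $t\ge2$. We may also assume that $G$ is saturated. Take $r\ge\delta(G)\ge d$ from Lemma~\ref{low}.

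If $r=d$, then $\delta(G)=r<m$, and Corollary~\ref{tight} and Lemma~\ref{compare} finish the proof. If $r>d$, then $r-d\ge r/(d+1)$ and $n-4d\ge3d(d+1)$. So \eqref{cond} holds, and Lemma~\ref{peel} applies.
\end{proof}

\section{Cliques and Theorem~\ref{cliques}}\label{sec:cliques}

This step is the same as in~\cite{FKL}. Let $G$ be saturated, and take $r$ and $D$ from Lemma~\ref{low}. At most $\binom{n-r}{k}$ of the $k$-cliques avoid $D$, and each vertex of $D$ lies in at most $\binom{r}{k-1}$ of them. Therefore
\begin{equation}\label{hk}
N_k(G)\le h_k(n,r).
\end{equation}
The sequences $\binom{n-x}{k}$, $x$ and $\binom{x}{k-1}$ are convex for $x=0,\dots,n$, and the last two are nonnegative and nondecreasing. So $h_k(n,x)$ is convex in $x$. As $d\le r\le m$, Theorem~\ref{cliques} follows.\qed

\section{Proof of Theorem~\ref{stab}}\label{sec:stab}

Let $G$ be saturated, and use the notation of Section~\ref{sec:sat}. By~\eqref{hk} and convexity, $r<m$ and $r\le d+1$. If $\delta=r$, we are done by Corollary~\ref{tight}. So let $\delta=d$ and $r=d+1$. A graph with a vertex of degree $1$ is a subgraph of $H_{n,1}$, so we may also assume $d\ge2$.

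We first show that
\begin{equation}\label{match}
\text{the edges between $D$ and $B$ form a matching.}
\end{equation}
(This strengthens \cite[Lemma~18]{FKL}. The rerouting below is of the kind used for Ryj\'a\v{c}ek's closure~\cite{Ryj}.) By~\eqref{few}, each vertex of $B$ has at most one neighbor in $D$. Suppose $v\in D$ has two neighbors in $B$. Since $\deg(v)\le r<|A|$, some $u\in A$ is not adjacent to $v$, and $G+uv$ has a hamiltonian cycle $C$ through $uv$. One of the two neighbors of $v$ in $B$, say $y$, is not next to $v$ on $C$. As $y$ has no other neighbor in $D$, both neighbors of $y$ on $C$ lie in the clique $A$. Remove $y$ from $C$, join these two neighbors, and reinsert $y$ between $u$ and $v$. The result is a hamiltonian cycle of $G$. This contradiction proves~\eqref{match}.

Let $s:=|S|\le d$. If $s\le d-2$, then $G\subseteq K'_{n,d+1}$ by Lemma~\ref{contract}(b). So assume $s\in\{d-1,d\}$, and let $L:=G^*-S$, a graph on the $d+2$ vertices of $D\cup\{b\}$. If $s$ disjoint paths covered $V(L)$, the $s\ge1$ vertices of $S$ would link them into a hamiltonian cycle of $G^*$, contrary to Lemma~\ref{contract}(a). Equivalently,
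\begin{equation}\label{forest}
\text{$L$ contains no linear forest with $d+2-s$ edges,}
\end{equation}
where a \emph{linear forest} is a union of vertex-disjoint paths.

\medskip
{\bf Case 1:} $s=d$. By~\eqref{forest}, $L$ has at most one edge. If it has an edge inside $D$, then $G=H'_{n,d}$. Otherwise $D$ is independent and has at most $d+1$ neighbors in all, so $G\subseteq H_{n,d+1}$.

\medskip
{\bf Case 2:} $s=d-1$. Since $\delta=d$, the edges of $L$ cover $D$. If $L$ has two disjoint edges, then by~\eqref{forest} it has no third edge. Otherwise its edges pairwise intersect and form a star or a triangle. This leaves three possibilities.
\begin{itemize}
\item \emph{Two disjoint edges.} They cover $D$, so $d\le3$. If $d=3$, then $G=F_{n,3}$. If $d=2$, then one edge lies inside $D$ and the other contains $b$, so $G\subseteq H'_{n,2}$.

\item \emph{A triangle, or a star with center in $D$.} As $|D|\ge3$, a triangle must have vertex set $D$. In either case some $v\in D$ is adjacent to the rest of $D$, so $2d-1\le\deg(v)\le d+1$. Thus $d=2$, $s=1$, and $v$ has no neighbor in $B$. Then $b$ is isolated in $L$, and $G\subseteq K'_{n,3}$.

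\item \emph{A star with center $b$.} Now $D=\{v_0,\dots,v_d\}$ is independent and is matched to distinct vertices $y_0,\dots,y_d\in B$. If $d=2$, then $G=G'_{n,2}$. If $d\ge3$ and $S=\{z_1,\dots,z_{d-1}\}$, then the path
\[
y_0\,v_0\,z_1\,v_1\,y_1\ y_2\,v_2\,z_2\,v_3\cdots z_{d-1}\,v_d\,y_d
\]
covers $D$ and has both ends in the clique $A$. It extends to a hamiltonian cycle of $G$, a contradiction.\qed
\end{itemize}

\section{A sharper threshold and a question}\label{sec:linear}

The term $3d^2$ was needed only to check~\eqref{cond} for $r$ close to $d$. In that range we start from the bound by independent sets in \cite[Section~4]{FKL}, but compare it term by term with the exact count in $H_{n,d}$.

\begin{proof}[Proof of Theorem~\ref{linear}]
Note that $n>12d$. Remove the isolated vertices of $F$ as before. If $K_2$ remains, use Theorem~\ref{erdos}. So assume that $t\ge3$, that $F$ has no isolated vertex, and that $G$ is saturated. Take $r$ and $D$ from Lemma~\ref{low}. The case $r=d$ is unchanged, and \eqref{cond} holds if $r\ge3d/2$. Thus let $d<r<3d/2$ and put $p:=r-d$. Then
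\begin{equation}\label{room}
n-r-t\ge4dt-r>7tr/3 .
\end{equation}

For an independent set $I$ of $F$, possibly empty, let $i:=|I|$, let $j$ be the number of vertices with a neighbor in $I$, and let $k:=i+j$. Define
\[
\alpha(I):=r^k(n-r)_{t-k},\qquad \beta(I):=(d)_i\,(d)_j\,(n-d-j)_{t-k}.
\]
Sorting embeddings in $H_{n,d}$ by the preimage of the $d$ independent vertices gives $N(H_{n,d},F)=\sum_I\beta(I)$. To an embedding in $G$, assign a maximal independent subset $I$ of the preimage of $D$. Given $I$, each vertex of $I$ has at most $r$ possible images, and then so does each neighbor of $I$. All other vertices are mapped outside $D$. Hence $N(G,F)\le\sum_I\alpha(I)$.

Let $I\ne\emptyset$, so that $i,j\ge1$. Compare $\beta(I)$ with $\alpha(I)$ factor by factor. A factor $d-l$ falls short of $r$ by the proportion $(p+l)/r$. By~\eqref{room}, each of the last $t-k$ factors falls short by a proportion of at most $j/(tr)$. Since $\binom i2+\binom j2+j\le\binom k2$, we obtain
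\[
\frac{\beta(I)}{\alpha(I)}\ \ge\ 1-\frac{kp+\binom i2+\binom j2+j}{r}\ \ge\ 1-\frac pr\binom{k+1}{2}\ \ge\ 1-\frac pr\,3^{k-1}.
\]
(If $i>d$ or $j>d$, one of the proportions equals $1$, and the first inequality is trivial.) Using~\eqref{room} and $k-1\ge i$, we get
\[
\alpha(I)-\beta(I)\ \le\ p\,(n-r)_{t-1}\Bigl(\frac{3r}{n-r-t}\Bigr)^{k-1}\ \le\ p\,(n-r)_{t-1}\Bigl(\frac{9}{7t}\Bigr)^{i}.
\]
Now $\sum_{i\ge1}\binom ti\bigl(\frac{9}{7t}\bigr)^i<e^{9/7}-1<3$. So the nonempty sets $I$ contribute less than $3p(n-r)_{t-1}$ to $\sum_I(\alpha(I)-\beta(I))$. The empty set outweighs this, because
\[
\beta(\emptyset)-\alpha(\emptyset)=(n-d)_t-(n-r)_t\ \ge\ tp\,(n-r)_{t-1}.\qedhere
\]
\end{proof}

What is the least constant $c$ such that, for large $d$ and $t$, the conclusion of Theorem~\ref{sub} holds whenever $n\ge(c+o(1))dt$? Theorem~\ref{linear} and the stars of~\cite{FKL} give $1\le c\le4$.

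\end{document}
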